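\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{DeWitt boundary condition beyond perturbation theory in Ho\v{r}ava-Lifshitz quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The DeWitt boundary condition requires the wave function of the universe to vanish at the big-bang singularity. In Ho\v{r}ava-Lifshitz gravity it is known to be compatible with suppressed anisotropies when the action is truncated at quadratic order in them. We remove this truncation for the Bianchi IX universe, keeping all parity-even couplings. The outcome is controlled by an explicit quadratic polynomial $q$ built from the six-derivative couplings. If $q>0$ on $[0,1]$, we construct solutions as series that converge for every scale factor and suppress large anisotropies doubly exponentially, down to the singularity. For operator orderings $p\ge1$ we prove that the DeWitt wave functions are exactly the linear combinations of a finite, specified set of these series. If $q$ is negative somewhere, the Wheeler-DeWitt evolution does not preserve normalizability. If $q(1)<0$, every wave function with a power-law leading term has a correlation function that diverges at the singularity. Both the existence result and the no-go result of the linearized theory fail on open sets of couplings.
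\end{abstract}

\maketitle

\section{Introduction}

In canonical quantum cosmology the state of the universe is a solution of the Wheeler-DeWitt equation, and a boundary condition is needed to select it. Besides the no-boundary~\cite{HH} and tunneling~\cite{Vilenkin} proposals, there is the older proposal of DeWitt~\cite{DeWitt} that the wave function should vanish at the classical singularity. A basic test of any such condition is whether it keeps departures from isotropy under control.

Matsui, Mukohyama and Naruko~\cite{MMN} applied this test to a closed universe with one tensor mode. They found that the DeWitt condition fails it in general relativity (GR), and passes it in Ho\v{r}ava-Lifshitz (HL) gravity~\cite{Horava} if the ultraviolet squared frequency $f_3$ of the mode is positive. They solved the scale-invariant case exactly and expanded the general solution to second order in the scale factor $a$. Martens, Matsui and Mukohyama~\cite{MMM} extended the expansion to any dimension and continued it numerically to finite $a$. Mondal and Mukohyama~\cite{MM} obtained oscillator wave functions for the Bianchi IX universe in the limit of small anisotropy. Other recent work concerns the Kantowski-Sachs model~\cite{Kanai} and DeWitt kernels for isotropic universes~\cite{Matsui}.

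The analyses in Refs.~\cite{MMN,MMM,MM} use the action to quadratic order in the perturbation. Normalizability, however, is decided at large amplitude, where this approximation does not apply. The Bianchi IX universe is the nonlinear completion of two of the lowest tensor modes, so the question can be posed there without truncation. Its classical HL dynamics was studied in Refs.~\cite{Bakas,MMK}. The potential has exponential walls separated by three valleys that reach infinity, and the couplings can reverse the sign of the walls.

In this paper we treat the untruncated Bianchi IX Wheeler-DeWitt equation. We find the condition on the couplings under which the anisotropy is confined, and show that it is sharp up to boundary cases. Under this condition we construct the DeWitt wave functions for all $a$ and prove that no others exist for orderings $p\ge1$, without assuming a series ansatz. The condition is independent of linear stability.

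The paper is organized as follows. We first derive the equation and the behavior of its potential at large anisotropy. We then prove two no-go results, (A) and (B). After solving the scale-invariant case, we establish the general existence and completeness results, (C) and (D), and compare them with the linearized theory.

\section{Ho\v{r}ava-Lifshitz gravity}

\subsection{Wheeler-DeWitt equation}

We use the action of Ref.~\cite{MMN}, with $\lambda>1/3$:
\begin{align}
S&=\frac{{\cal M}^2}{2}\int dt\,d^3x\,N\sqrt g\left(K^{ij}K_{ij}-\lambda K^2+c_g^2R-2\Lambda+{\cal O}_{z>1}\right),\\
\tfrac12{\cal O}_{z>1}&=c_1\nabla_iR_{jk}\nabla^iR^{jk}+c_2\nabla_iR\nabla^iR+c_3R_i^jR_j^kR_k^i+c_4RR_i^jR_j^i+c_5R^3+c_6R_i^jR_j^i+c_7R^2 .\nonumber
\end{align}
The spatial metric is $a^2\sum_ix_i(\omega^i)^2$, where $\sum_i(\omega^i)^2$ is the unit three-sphere, of volume $V=2\pi^2$, and
\begin{equation}
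x_{1,2}=e^{2\beta_+\pm2\sqrt3\beta_-},\qquad x_3=e^{-4\beta_+},\qquad x_1x_2x_3=1 .
\end{equation}
The metric perturbation $h_{ij}$ has eigenvalues $x_i-1$. We measure its size by $s=x_1+x_2+x_3$. With $\nabla$ and $\Delta$ now acting in the plane $\beta=(\beta_+,\beta_-)$, we have $s\ge e^{2|\beta|}$, $|\nabla x_i|=4x_i$ and $|\nabla s|\le4s$.

Put $\mu_1=x_2+x_3-x_1$ and cyclically. At $a=1$ the connection coefficients in the orthonormal frame are $\mu_i\epsilon_{ijk}$, and the Ricci eigenvalues are $r_1=2\mu_2\mu_3$ and cyclically~\cite{Milnor}. The squared derivative of the Ricci tensor is then $2\sum_{\rm cyc}\mu_1^2(r_2-r_3)^2$. The $c_2$ term vanishes by homogeneity, so the six-derivative potential is
\begin{equation}\label{P}
P=-8c_1\sum_{\rm cyc}\mu_1^4(\mu_2-\mu_3)^2-c_3\sum_ir_i^3-c_4R\sum_ir_i^2-c_5R^3,\qquad R=\sum_ir_i .
\end{equation}
It is a symmetric homogeneous polynomial of degree six in the $x_i$.

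With $\tau=\ln a$, the kinetic term is $[6|\dot\beta|^2-3(3\lambda-1)\dot\tau^2]/N^2$. We quantize the Hamiltonian constraint with the ordering $a^{-p}\partial_aa^p\partial_a$, for real $p$, and obtain
\begin{equation}\label{WDW}
\left[\partial_\tau^2+(p-1)\partial_\tau+H+W\right]\Psi=0,\qquad H=-v^2\Delta+2\gamma P,\qquad W=\sum_{k=2,3,4,6}a^kU_k .
\end{equation}
Here $v^2=(3\lambda-1)/2$, $\gamma=3(3\lambda-1){\cal M}^4V^2$, and
\begin{equation}
U_2=-2\gamma\Big(c_6\sum_ir_i^2+c_7R^2\Big),\qquad U_3=2{\cal C},\qquad U_4=-\gamma c_g^2R,\qquad U_6=2\gamma\Lambda .
\end{equation}
As in Ref.~\cite{MMN}, ${\cal C}$ is the ``dark matter as integration constant'' of the projectable theory, and ${\cal C}=0$ in the non-projectable one.

Equation (\ref{WDW}) is a wave equation in $2+1$ dimensions with a smooth potential. We use its standard properties~\cite{Friedlander}. Smooth Cauchy data give a global smooth solution, supports propagate with speed at most $v$, and a distributional solution is determined by its Cauchy data at any $\tau$.

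Let $\|\cdot\|$ be the norm of $L^2(d^2\beta)$, and put $\langle f\rangle=\int f|\Psi|^2d^2\beta/\|\Psi\|^2$ on a surface of constant $a$. A \emph{DeWitt wave function} is a distributional solution of (\ref{WDW}) with $\|\Psi(a,\cdot)\|\to0$ as $a\to0$. Below, $C$ and $\kappa$ denote positive constants.

\subsection{Potential at large anisotropy}

By symmetry it suffices to consider $x_1\ge x_2\ge x_3$. Define
\begin{equation}
\sigma=x_1+x_2,\qquad d=x_1-x_2,\qquad \xi=d^2/\sigma^2\in[0,1),\qquad G=1+\sigma^4d^2,
\end{equation}
and extend $G$ symmetrically to the plane. We have $\sigma\le s\le3\sigma/2$ and $(\mu_1,\mu_2,\mu_3)=(x_3-d,\,x_3+d,\,\sigma-x_3)$. Moreover,
\begin{equation}\label{x3}
x_3^2\le x_2x_3\le\frac2\sigma,\qquad\text{and}\qquad x_3=\frac4{\sigma^2-d^2}\le\frac{16}{3\sigma^2}\quad\text{if }d\le\frac\sigma2 .
\end{equation}

Regard $P$ as a polynomial in $(\sigma,d,x_3)$. It is even in $d$. At $x_3=0$ the Ricci eigenvalues are $(2d\sigma,-2d\sigma,-2d^2)$, and (\ref{P}) gives $P=\sigma^4d^2q(\xi)$ with
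\begin{equation}\label{q}
q(\xi)=8\left[-4c_1+2(c_4-c_1)\xi+(c_3+c_4+c_5-2c_1)\xi^2\right].
\end{equation}
At $d=0$, (\ref{P}) gives $P=O(\sigma^3x_3^3)$. By homogeneity, therefore,
\[
P=\sigma^4d^2\left[q(\xi)+O(x_3/\sigma)\right]+O(\sigma^3x_3^3).
\]
By (\ref{x3}), the last term is $O(\sigma^{-3})$ for $d\le\sigma/2$, and is $\sigma^4d^2\,O(\sigma^{-9/2})$ otherwise. Hence, uniformly as $\sigma\to\infty$,
\begin{equation}\label{asym}
P=\sigma^4d^2\left[q(\xi)+O(\sigma^{-3/2})\right]+O(\sigma^{-3}).
\end{equation}
The same two cases give $|r_i|\le C\sigma(d+x_3)\le C(1+\sigma d)\le CG^{1/3}$. For all couplings we thus have
\begin{equation}\label{Uk}
|P|\le CG\le C's^6,\qquad |U_k|\le CG^{1-k/6}.
\end{equation}

The confinement condition is
\begin{equation}\label{cond}
q(\xi)>0\quad\text{for all }\xi\in[0,1].
\end{equation}
By (\ref{asym}) it implies $P\ge\kappa G-C$. To make it explicit, put ${\cal N}=c_3+3c_4+c_5-8c_1$, so that $q/8=-4c_1(1-\xi)^2+2(c_4-5c_1)\xi(1-\xi)+{\cal N}\xi^2$. Then (\ref{cond}) is equivalent to
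\begin{equation}
c_1<0,\qquad {\cal N}>0,\qquad c_4-5c_1>-2\sqrt{-c_1{\cal N}} .
\end{equation}

The value $q(1)=8{\cal N}$ is the coefficient of $x_i^6$ in $P$, that is, the height of the Bianchi II walls. In Ref.~\cite{MMK}, ${\cal N}>0$ was given as the generic criterion for the potential to be bounded below. It is not sufficient. For $(c_1,c_3,c_4,c_5)=(-1,0,-20,53)$ one has ${\cal N}=1$ but $q(1/2)=-50$, so $P$ is unbounded below by (\ref{asym}).

\section{No-go for unstable potentials}

\subsection{Divergence of correlation functions}

We begin with the negative results. Following Ref.~\cite{MMN}, we ask for a power-law leading term,
\begin{equation}\label{lead}
a^{-\nu}\Psi(a,\cdot)\to F\neq0\quad\text{in }L^2\quad(a\to0),
\end{equation}
where $\nu$ may be any complex number. No further terms of an expansion are assumed.

\medskip\noindent
{\bf (A)} \emph{If $c_1=c_3=c_4=c_5=0$, as in GR, no solution obeys (\ref{lead}). If $q(1)<0$, every solution obeying (\ref{lead}) has $\langle s^6\rangle\to\infty$ as $a\to0$. Equivalently, $\langle(h_{ij}h^{ij})^3\rangle$ diverges.}
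\medskip

Translate the equation for $a^{-\nu}\Psi$ to $\tau\to-\infty$. Since $W\to0$ locally uniformly, we get $HF=EF$ in the sense of distributions, with $E=-\nu(\nu+p-1)$. If $P=0$, the Fourier transform of $F$ is supported on a null set, so $F=0$. This proves the first claim, which is the argument of Ref.~\cite{MMN} in the present setting.

Now let $q(1)<0$. By Fatou's lemma it suffices to show that $\int s^6|F|^2<\infty$ forces $F=0$. We combine Kato's monotone functional~\cite{Kato} with logarithmic convexity~\cite{AN} on a half-plane. A related uniqueness theorem for the Helmholtz equation is proved in Ref.~\cite{BFHT}.

Multiply $HF=EF$ by $\theta^2\bar F$, where $\theta$ is a cutoff whose radius tends to infinity. Since $|P|\le Cs^6$, the real part gives $\nabla F\in L^2$. The imaginary part then gives $E\in\mathbb R$. We may therefore take $F$ real.

The conformal coordinate
\[
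\zeta=X+iY=e^{4(-\beta_++i\beta_-)}
\]
maps the strip $|\beta_-|<\pi/8$ onto the half-plane $X>0$, with $|\zeta|=x_3$ and $dX\,dY=16x_3^2\,d^2\beta$. The equation becomes
\begin{equation}
F_{XX}+F_{YY}={\cal V}F,\qquad{\cal V}=\frac{2\gamma P-E}{16v^2|\zeta|^2}=-k|\zeta|^4+{\cal V}_1,\qquad k=-\frac{\gamma q(1)}{8v^2}>0 .
\end{equation}
On the strip, $x_1$ and $x_2$ equal $|\zeta|^{-1/2}$ times smooth functions of $\arg\zeta\in[-\pi/2,\pi/2]$. So ${\cal V}_1$ is a finite sum of terms $|\zeta|^\alpha f(\arg\zeta)$ with $f$ smooth and $\alpha\le5/2$. For $X_0$ large it follows that
\begin{equation}\label{mono}
{\cal V}_X=-4k|\zeta|^2X+O(|\zeta|^{3/2})\le-1\qquad(X>X_0).
\end{equation}
The function $F_X^2+F_Y^2+(1+|{\cal V}|+|{\cal V}_X|)F^2$ is integrable on $X>X_0$, because $\nabla F$ and $s^3F$ belong to $L^2(d^2\beta)$.

Define the integrable functions
\[
n(X)=\int F^2\,dY,\qquad e(X)=\int\left(F_X^2-F_Y^2-{\cal V}F^2\right)dY,
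\]
and put $m(X)=\int_X^\infty n$. The equation for $F$ gives
\[
\partial_X(F_X^2-F_Y^2-{\cal V}F^2)=-2\partial_Y(F_XF_Y)-{\cal V}_XF^2,\qquad(\partial_X^2+\partial_Y^2)F^2=2(F_X^2+F_Y^2+{\cal V}F^2).
\]
Integrate these over $Y$, with a cutoff that is removed using the integrability just noted. We find
\begin{equation}
e'=-\int{\cal V}_XF^2\,dY\ge n,\qquad n''=4\int F_X^2\,dY-2e .
\end{equation}
Since $e$ is nondecreasing and integrable, it tends to zero, and so $-e\ge m$. The Schwarz inequality gives $n'^2\le4n\int F_X^2\,dY$. Wherever $n>0$, therefore,
\begin{equation}\label{logc}
(\ln n)''\ge2m/n\ge0 .
\end{equation}

Suppose $n(X_1)>0$. By convexity of $\ln n$, the function $n$ stays positive for $X\ge X_1$, and $(\ln n)'\ge-A$ there for some $A>0$. This gives $m\ge n/A$, so (\ref{logc}) improves to $(\ln n)''\ge2/A$. Then $n\to\infty$, contradicting its integrability. Hence $F=0$ for $X>X_0$. As $F$ solves an elliptic equation with analytic coefficients, it is analytic and vanishes identically. This proves (A).

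\subsection{Loss of normalizability}

\noindent
{\bf (B)} \emph{Suppose $q(\xi)<0$ for some $\xi\in[0,1]$. For each $a_0>0$ there is a smooth solution whose Cauchy data at $a_0$ are $O(e^{-\kappa s^2})$ with all derivatives, but which has $\|\Psi(a,\cdot)\|=\infty$ for all $a\ne a_0$ near $a_0$.}
\medskip

By continuity we may take $0<\xi<1$. For $\beta_->0$ and large $\beta_+$ we have $\xi=\tanh^2(2\sqrt3\beta_-)$. By (\ref{asym}) there is thus a half-strip on which $P\le-\kappa s^6$, while $W=O(s^4)$ by (\ref{Uk}). The function $\psi=a^{(p-1)/2}\Psi$ obeys
\[
(\partial_\tau^2-v^2\Delta)\psi={\cal U}\psi,\qquad{\cal U}=\tfrac14(p-1)^2-2\gamma P-W .
\]
Choose disjoint discs $D_j$ of radius $3\epsilon$ in the half-strip, with centers $\beta^{(j)}\to\infty$, and put $s_j=s(\beta^{(j)})$. We may assume ${\cal U}\ge\kappa^2s_j^6$ on $D_j$ for $v|\tau-\tau_0|<\epsilon$. Take a smooth $f\ge0$ of unit integral, supported in $|\beta|<\epsilon$, and prescribe
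\[
\psi=0,\qquad\partial_\tau\psi=\sum_je^{-s_j^2}f(\beta-\beta^{(j)})\qquad\text{at }\tau_0=\ln a_0 .
\]
For $0<v(\tau-\tau_0)<\epsilon$, the solution is a sum of pieces $\psi_j$ supported in the discs $D_j$. The retarded kernel in $2+1$ dimensions is nonnegative, so iteration of Duhamel's formula gives $\psi_j\ge0$. The integral $m_j=\int\psi_j\,d^2\beta$ then obeys $m_j''\ge\kappa^2s_j^6m_j$, whence
\[
m_j\ge e^{-s_j^2}\,\frac{\sinh[\kappa s_j^3(\tau-\tau_0)]}{\kappa s_j^3}\to\infty\qquad(j\to\infty).
\]
Since $\|\psi\|\ge m_j/|D_j|^{1/2}$, the norm is infinite. For $\tau<\tau_0$ the same argument applies to $-\psi$. This proves (B).

\section{Scale-invariant solution}

From now on we assume (\ref{cond}). We first study $H$, which determines the solutions when only the $z=3$ terms are present.

The potential tends to zero along the floors of the three valleys, so it does not confine classically. The zero-point energy of the transverse motion closes the valleys. This mechanism is due to Simon~\cite{Simon}, and was applied to the Bianchi IX potential of GR in Ref.~\cite{Bergeron}. We need a quantitative version, which we obtain from the Chern-Simons superpotential underlying detailed balance~\cite{Horava,Bakas}. Up to normalization and an additive constant, this is
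\[
Z=-\mu_1\mu_2\mu_3=\sum_ix_i^3-\sum_{i\ne j}x_i^2x_j+2 .
\]
Each monomial is an eigenfunction of $\Delta$. Using $\sum_{i\ne j}x_i^2x_j\le2\sum_ix_i^3$, we get
\[
\Delta Z=144\sum_ix_i^3-48\sum_{i\ne j}x_i^2x_j\ge48\sum_ix_i^3\ge\tfrac{16}3s^3 .
\]
Writing $Z=(d^2-x_3^2)(\sigma-x_3)$ and using (\ref{x3}), we also get $|\nabla Z|\le C(\sigma^2d+\sigma x_3^2)\le CG^{1/2}$. Expanding $\|\nabla f+f\nabla Z\|^2\ge0$ now yields
\begin{equation}\label{conf}
\int s^3|f|^2\le C\|f\|_Q^2,\qquad\|f\|_Q^2\equiv\int\left(|\nabla f|^2+G|f|^2\right).
\end{equation}

Let $Q$ be the space of functions with finite $\|f\|_Q$. Smooth functions of compact support are dense in it. By (\ref{conf}) and Rellich's theorem, $Q$ is compactly embedded in $L^2$. By (\ref{Uk}) and $P\ge\kappa G-C$, there are constants $\kappa_0,K_0>0$ with
\begin{equation}\label{gard}
3\kappa_0\|f\|_Q^2-K_0\|f\|^2\le(f,Hf)\le C\|f\|_Q^2 .
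\end{equation}
Thus $H$ defines a self-adjoint operator with form domain $Q$ and compact resolvent~\cite{RS}. We denote its eigenvalues by $E_0<E_1\le\cdots\to\infty$, and choose real orthonormal eigenfunctions $\phi_n$.

Next we estimate the tails by Agmon's method~\cite{Agmon}. Put $w=\delta s^{3/2}$ and $w_L=\min(w,L)$. Since $|\nabla w|^2\le36\delta^2s^3$, (\ref{conf}) lets us fix $\delta>0$ such that $v^2\|f\nabla w\|^2\le\kappa_0\|f\|_Q^2$. Suppose $u\in Q$ solves $(H-E)u=f$, with $E\in\mathbb C$. Pair the equation with $e^{2w_L}u$ and take the real part. With $u_L=e^{w_L}u$, the left side becomes $(u_L,Hu_L)-v^2\|u_L\nabla w_L\|^2-{\rm Re}\,E\,\|u_L\|^2$. Hence
\begin{equation}\label{agmon}
2\kappa_0\|u_L\|_Q^2-({\rm Re}\,E+K_0)\|u_L\|^2\le\int e^{2w_L}|u||f| .
\end{equation}

Define $Q_w$ by the norm $\|u\|_w=\|e^wu\|_Q$. Suppose $|f|\le G\sum_i|f_i|$ for finitely many $f_i\in Q_w$. Then the right side of (\ref{agmon}) is at most $\|u_L\|_Q\sum_i\|f_i\|_w$. Splitting the plane into large and bounded $s$ and using (\ref{conf}), we also have
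\[
|{\rm Re}\,E+K_0|\,\|u_L\|^2\le\kappa_0\|u_L\|_Q^2+C_E\|u\|^2,
\]
with $C_E$ independent of $L$. So $\|u_L\|_Q$ is bounded as $L\to\infty$. It follows that $u\in Q_w$, and that (\ref{agmon}) holds with $w$ in place of $w_L$. In particular, $\phi_n\in Q_w$.

For $W=0$ we therefore have the exact solutions
\begin{equation}\label{nu}
\Psi_n=a^{\nu_n}\phi_n(\beta),\qquad\nu_n=\frac{1-p}2+\sqrt{\frac{(1-p)^2}4-E_n},
\end{equation}
with the principal square root. Their anisotropy distributions are independent of $a$ and satisfy $\langle\exp(2\delta s^{3/2})\rangle<\infty$. For $p\ge1$, they vanish at $a=0$ exactly when $E_n<0$. For $p<1$, they all do.

\section{General solution}

We now allow arbitrary $c_6$, $c_7$, $c_g$, $\Lambda$ and ${\cal C}$.

\medskip\noindent
{\bf (C)} \emph{Assume (\ref{cond}). For every $p$ and every $n$, Eq.~(\ref{WDW}) has a solution}
\begin{equation}\label{series}
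\Psi_n=a^{\nu_n}\sum_{j=0}^\infty a^jF_j,\qquad F_j=\sum_{m=0}^D(\ln a)^mF_{j,m}(\beta),\qquad F_0=\phi_n,\quad F_1=0,
\end{equation}
\emph{where $D$ is independent of $j$ and, for some constants $A$ and $B$,}
\begin{equation}\label{bound}
\sum_m\|F_{j,m}\|_w\le AB^j(j!)^{-1/3}.
\end{equation}
\emph{The series thus converges in $Q_w$ for all $a>0$. There are no logarithms unless some $\nu_{n'}-\nu_n$ is a positive integer. In particular there are none for $n=0$.}

\subsection{Solution to all orders}

Put $\ell(y)=y(y+p-1)$ and $\nu=\nu_n$. Substitution in (\ref{WDW}) gives
\[
[\ell(\partial_\tau+\nu+j)+H]F_j=-\sum_kU_kF_{j-k},
\]
where $F_j=0$ for $j<0$. In terms of the coefficients,
\begin{equation}\label{rec}
[H+\ell(\nu+j)]F_{j,m}=-\sum_kU_kF_{j-k,m}-(m+1)\ell'(\nu+j)F_{j,m+1}-(m+1)(m+2)F_{j,m+2}.
\end{equation}
The cases $j=0,1$ are solved by $F_0=\phi_n$ and $F_1=0$. Suppose the earlier coefficients lie in $Q_w$, so that the source lies in $L^2$.

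If $-\ell(\nu+j)$ is not an eigenvalue of $H$, we solve (\ref{rec}) downward in $m$, and the degree in $\tau$ does not increase. If it is an eigenvalue, we do the same on the orthogonal complement of the eigenspace. On the eigenspace the equation reads $F_j''+\ell'(\nu+j)F_j'=\text{polynomial in }\tau$. Since ${\rm Re}\,\ell'(\nu+j)\ge2j>0$, it has a polynomial solution whose degree is larger by at most one.

This second case requires $\nu+j=\nu_{n'}$ for some $n'$. It occurs for only finitely many $j$, because ${\rm Re}\,\nu_{n'}\le{\rm Re}\,\nu_0$, and it never occurs for $n=0$. The degree is therefore bounded by some $D$. In both cases, (\ref{Uk}) and the argument following (\ref{agmon}) give $F_{j,m}\in Q_w$, by downward induction on $m$.

\subsection{Convergence}

Introduce the norms
\[
|u|_j^2=\|e^wu\|_Q^2+j^2\|e^wu\|^2,\qquad M_j=\sum_m|F_{j,m}|_j .
\]
For large $j$ we have ${\rm Re}\,\ell(\nu+j)-K_0\ge j^2/2$. Then (\ref{agmon}), applied to (\ref{rec}), bounds $|F_{j,m}|_j^2$ by $C\int e^{2w}|F_{j,m}||f|$, where $f$ is the right side of (\ref{rec}).

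By (\ref{Uk}) and the inequality $G^{1-k/6}(j^2)^{k/6}\le G+j^2$,
\[
\int e^{2w}|U_k||u||u'|\le Cj^{-k/3}|u|_j|u'|_j
\]
for any $u,u'\in Q_w$. The last two terms of (\ref{rec}) have coefficients $O(j)$, so they contribute at most $Cj^{-1}|F_{j,m}|_jM_j$. Also $|u|_j\le2|u|_{j-k}$ for $j\ge12$. Summing over $m$ and absorbing the term $Cj^{-1}M_j$, we obtain
\begin{equation}
M_j\le C\sum_{k=2,3,4,6}j^{-k/3}M_{j-k}\qquad(j\ge j_0).
\end{equation}
Choose $B$ with $C\sum_kB^{-k}\le1$, and choose $A$ so that $M_j\le AB^j(j!)^{-1/3}$ for $j<j_0$. Since $j!\le j^k(j-k)!$, this bound propagates to all $j$. That proves (\ref{bound}). The series can be differentiated term by term in $\tau$, so its sum solves (\ref{WDW}). This proves (C).

As $a\to0$, we have in the norm of $Q_w$
\begin{equation}\label{small}
\Psi_n=a^{\nu_n}[\phi_n+O(a)],\qquad\partial_\tau\Psi_n=a^{\nu_n}[\nu_n\phi_n+O(a)],
\end{equation}
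and similarly for $\partial_\tau^2\Psi_n$. If ${\rm Re}\,\nu_n>0$, local elliptic regularity in $\beta$ then gives $\Psi_n\to0$ pointwise as well, which is DeWitt's original formulation.

\subsection{Completeness}

It remains to decide whether the series miss any DeWitt wave functions. We say that a solution has \emph{finite energy} if its Cauchy data lie in $Q\times L^2$.

\medskip\noindent
{\bf (D)} \emph{Assume (\ref{cond}). For $p\ge1$, the DeWitt wave functions are exactly the linear combinations of the $\Psi_n$ with $E_n<0$. For $p<1$, the finite-energy DeWitt wave functions form a subspace of the finite-energy solutions whose codimension is the number of eigenvalues $E_n\le0$. Each of them has $\|\Psi\|_Q=O(a^\epsilon)$ for some $\epsilon>0$.}
\medskip

We first note that finite energy is preserved. On a compact interval of $\tau$, (\ref{Uk}) gives $|W|+|\partial_\tau W|\le\varepsilon G+C_\varepsilon$ for every $\varepsilon>0$. So for a large constant $C_0$, the energy $\|\partial_\tau\Psi\|^2+(\Psi,(H+W+C_0)\Psi)$ is equivalent to $\|\partial_\tau\Psi\|^2+\|\Psi\|_Q^2$, and its derivative is bounded by a multiple of itself. Finite-energy solutions are therefore limits, in this norm, of smooth solutions with compactly supported data. This justifies the identities used below.

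Put $b=|p-1|$ and
\[
{\cal L}_\pm=\partial_\tau^2\pm b\,\partial_\tau+H+W .
\]
Equation (\ref{WDW}) is ${\cal L}_+\Psi=0$ for $p\ge1$ and ${\cal L}_-\Psi=0$ for $p<1$. If ${\cal L}_-\chi=0$ and ${\cal L}_+\Psi=0$, the bilinear pairing
\begin{equation}
J(\chi,\Psi)=\int d^2\beta\left(\chi\,\partial_\tau\Psi-\Psi\,\partial_\tau\chi+b\chi\Psi\right)
\end{equation}
is independent of $\tau$. This holds for two finite-energy solutions. It also holds if $\chi$ has smooth data of compact support and $\Psi$ is a distribution.

In the rest of this proof, $\Psi_n$ and $\nu_n$ refer to ${\cal L}_+$, and $I=\{n:E_n\le0\}$. For $n\in I$ we have $\nu_n\ge0$, with equality exactly when $E_n=0$. Fix $\epsilon\in[0,b/2]$ such that $\epsilon(b-\epsilon)$ is smaller than the lowest positive eigenvalue of $H$. We claim that every finite-energy solution of ${\cal L}_-\chi=0$ satisfies
\begin{equation}\label{key}
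J(\chi,\Psi_n)=0\ \text{ for all }n\in I\quad\Longrightarrow\quad\|\chi\|_Q+\|\partial_\tau\chi\|=O(a^\epsilon)\quad(a\to0).
\end{equation}

To show this, put $\eta=-\tau$, $y=e^{\epsilon\eta}\chi$ and $y_n=(\phi_n,y)$, and let a dot denote $\partial_\eta$. Then
\[
\ddot y+(b-2\epsilon)\dot y+(\tilde H+W)y=0,\qquad\tilde H=H-\epsilon(b-\epsilon).
\]
By (\ref{small}), the hypothesis of (\ref{key}) gives
\begin{equation}\label{low}
\dot y_n+(\nu_n+b-\epsilon)y_n=O\big(e^{-\eta}(\|y\|+\|\dot y\|)\big)\qquad(n\in I).
\end{equation}
Consider the modified energy
\[
{\cal E}=\|\dot y\|^2+(y,(\tilde H+W)y)+A_0\sum_{n\in I}|y_n|^2 .
\]
For large $A_0$, the form $(y,\tilde Hy)+A_0\sum_I|y_n|^2$ is at least $\kappa\|y\|^2$. By (\ref{gard}) it is then equivalent to $\|y\|_Q^2$. Since $|W|+|\dot W|\le Ce^{-2\eta}G$ for $\eta\ge0$, the energy ${\cal E}$ is equivalent to $\|\dot y\|^2+\|y\|_Q^2$ for large $\eta$. Using (\ref{low}), $b\ge2\epsilon$ and $\nu_n+b-\epsilon\ge0$, we find
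\[
\dot{\cal E}=-2(b-2\epsilon)\|\dot y\|^2+(y,\dot Wy)+2A_0\,{\rm Re}\sum_{n\in I}\bar y_n\dot y_n\le Ce^{-\eta}{\cal E}.
\]
Hence ${\cal E}$ is bounded as $\eta\to\infty$, and (\ref{key}) follows.

Now let $p\ge1$, and let $\Psi$ be any DeWitt wave function. Take a solution $\chi$ of ${\cal L}_-\chi=0$ with smooth data of compact support, and suppose $J(\chi,\Psi_n)=0$ for all $n\in I$. Average $J$ against a test function $\theta(\tau)$ of unit integral and integrate by parts:
\begin{equation}\label{avg}
J(\chi,\Psi)=\int d\tau\,d^2\beta\left(b\theta\chi-\theta'\chi-2\theta\,\partial_\tau\chi\right)\Psi .
\end{equation}
Translate $\theta$ to $\tau\to-\infty$. By (\ref{key}) with $\epsilon=0$, the norms $\|\chi\|$ and $\|\partial_\tau\chi\|$ stay bounded, while $\|\Psi\|\to0$. Thus $J(\chi,\Psi)=0$.

On compactly supported smooth data, the functional $J(\cdot,\Psi)$ therefore vanishes on the common kernel of the finitely many functionals $J(\cdot,\Psi_n)$, $n\in I$. So it is a linear combination of them, with coefficients $\alpha_n$. It follows that $\Psi-\sum_I\alpha_n\Psi_n$ has zero Cauchy data, and hence vanishes. Finally, (\ref{small}) and $\|\Psi\|\to0$ force $\alpha_n=0$ whenever $E_n=0$. The converse follows from (\ref{small}).

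For $p<1$ the wave function plays the role of $\chi$. If $J(\chi,\Psi_n)=0$ for all $n\in I$, then (\ref{key}) with $\epsilon>0$ gives the DeWitt condition with the stated rate. Conversely, suppose $\|\chi\|\to0$. Average as in (\ref{avg}), but move the derivative off $\chi$. Since $\Psi_n$ and $\partial_\tau\Psi_n$ are bounded as $a\to0$, we get $J(\chi,\Psi_n)=0$ for all $n\in I$. These conditions are independent because the $\Psi_n$ are linearly independent. This completes the proof of (D).

\medskip
For $p\ge1$, take a nonzero DeWitt wave function and let $\nu$ be the smallest exponent that occurs in it. Then $a^{-\nu}\Psi$ converges in $Q_w$ to a nonzero eigenfunction $F$ of $H$. Consequently,
\begin{equation}\label{final}
\lim_{a\to0}\left\langle\exp(2\delta s^{3/2})\right\rangle=\frac{\|e^wF\|^2}{\|F\|^2}<\infty .
\end{equation}
Since $s^{3/2}\ge e^{3|\beta|}$, large anisotropies are suppressed doubly exponentially. All correlation functions of $h_{ij}$ and of $\beta$ have finite limits at the singularity. For $p<1$, the same holds for each series solution (\ref{series}).

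\section{Discussions}

Under condition (\ref{cond}), the mechanism of Ref.~\cite{MMN} survives the full Bianchi IX nonlinearity. The wave functions exist for all $a$, and for $p\ge1$ the suppression (\ref{final}) follows from the DeWitt condition alone.

For $p\ge1$ we can also count the solutions. We have
\[
H=v^2\left(-\Delta+12{\cal M}^4V^2P\right),
\]
so the number of independent DeWitt wave functions does not depend on $\lambda$, on $p$, or on any coupling with fewer than six derivatives. If $P<0$ somewhere, trial functions with disjoint supports show that this number grows without bound as the six-derivative couplings are scaled up. If $P\ge0$, it is zero. The latter case includes the square of the Cotton tensor, for which $q\propto4+7\xi+\xi^2$. When $E_0<0\le E_1$, the DeWitt wave function is unique up to normalization. Since $W$ is symmetric in the $x_i$, one may also restrict $H$ throughout to functions invariant under relabeling of the axes. The ground state belongs to that sector.

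To compare with the linearized theory, expand (\ref{P}):
\begin{equation}
P=-24\alpha+576\,\omega|\beta|^2+O(|\beta|^3),\qquad\alpha=c_3+3c_4+9c_5,\qquad\omega=9c_5-c_4-3c_3-4c_1 .
\end{equation}
This agrees with Eq.~(3.9) of Ref.~\cite{MMK}. The coefficients $\alpha$ and $\omega$ play the roles of $g_3$ and $f_3$ in Ref.~\cite{MMN}.\footnote{We have derived all coefficients from the action. They differ from the expression for $f_3$ printed in the arXiv version of Ref.~\cite{MMN}, from which $c_1$ drops out for the lowest mode.} For $\omega>0$, the lowest eigenvalue of the quadratic theory is $48(v\sqrt{2\gamma\omega}-\gamma\alpha)$. For $\omega\le0$, that theory has no normalizable eigenfunction. Consider two examples, each with a large overall factor $g>0$.

\begin{itemize}
\item For $(c_1,c_3,c_4,c_5)=g(-1,-20,0,10)$ we have $\alpha=70g$ and $\omega=154g$. The quadratic theory gives a Gaussian DeWitt wave function. But $q(1)=-16g$, so by (A) the exact theory has no solution of the form (\ref{lead}) with bounded correlation functions.
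\item For $(c_1,c_3,c_4,c_5)=g(-1,2,0,0)$ we have $\omega=-2g$, and the linear no-go applies. But $q=16g(2+\xi+2\xi^2)>0$ and $P(0)=-48g<0$. By (C), the exact theory has DeWitt wave functions obeying (\ref{final}) for every ordering.
\end{itemize}

Both examples are stable under small changes of the couplings. Linear stability is therefore neither sufficient nor necessary for a well-behaved DeWitt wave function.

Our results concern the diagonal homogeneous sector with the measure $d^2\beta$. Inhomogeneous modes, including the scalar graviton, are not included. We have not treated the boundary case $\min q=0$. When $\min q<0\le q(1)$, result (B) shows that the evolution fails to preserve normalizability, but we have not excluded exceptional normalizable solutions. For $p<1$, we have proved the normalized bound (\ref{final}) for the series solutions only. Whether inhomogeneous configurations impose conditions on the couplings beyond (\ref{cond}) remains open.

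\end{document}
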